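\documentclass[fontsize=11pt,a4paper,DIV=14]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Nsix}{\mathcal{N}_6^\Delta}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\title{Arrangements of Pseudocircles:\\ A Sharp Counting Criterion for Non-Circularizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of pseudocircles is circularizable if it can be redrawn with
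circles. Felsner and Scheucher determined the non-circularizable digon-free
arrangements of six pairwise intersecting pseudocircles. One of them is the
arrangement with the fewest triangles, and they conjectured that, for
every~$n$, a digon-free arrangement of $n$ pairwise intersecting circles has
at least $2n-4$ triangles. The best known lower bound was $4n/3$.

In this paper we show that every simple arrangement of $n$ pairwise
intersecting circles with $p_2$ digons and $p_3$ triangles satisfies
$p_2+2p_3\ge 3n-2$. The resulting bound on $p_3$ is attained for all $n$ and
all $p_2$ with $4\le p_2\le n$. For digon-free arrangements of $n\ge5$ circles
we show that the minimum number of triangles lies between
$\lceil 3n/2\rceil-1$ and $\lfloor 3n/2\rfloor+1$. Hence, for every $n\ge 11$,
the conjecture is false, and yet no triangle-minimal digon-free arrangement of
$n$ pairwise intersecting pseudocircles is circularizable.

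For the lower bound we move each circle by its own M\"obius transformation,
pin the transformations together in the digons and triangles, and count
complex dimensions. The constructions use thin bundles of circles. No proof
depends on a computer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Which arrangements of closed curves can be drawn with circles? This is the
counterpart of the stretchability problem for pseudolines, and its natural
setting is the class of arrangements of pseudocircles, which goes back to
Gr\"unbaum~\cite{Gr72}.

An \emph{arrangement of pseudocircles} is a finite family of simple closed
curves on the sphere in which two curves that meet have exactly two common
points and cross at both. The crossings are the \emph{vertices} of the
arrangement. They cut the curves into open arcs, the \emph{edges}, and the
components of the complement of the curves are the \emph{cells}. We write
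$p_k$ for the number of cells with $k$ vertices. Cells with two and three
vertices are \emph{digons} and \emph{triangles}, and we refer to both as
\emph{small cells}. An arrangement is
\begin{description}
\item[\emph{simple},] if every point lies on at most two of the curves;
\item[\emph{intersecting},] if no two of the curves are disjoint;
\item[\emph{digon-free},] if $p_2=0$.
\end{description}
From now on, \emph{all arrangements are simple and intersecting} and have
$n\ge2$ curves, unless we say otherwise. There are two arrangements with
$n=3$. The \emph{Krupp} has eight triangles, and the \emph{NonKrupp} has three
digons, two triangles, and three quadrangles.

\begin{definition*}
An arrangement is \emph{circularizable} if some homeomorphism of the sphere
maps all of its curves to circles.
\end{definition*}

Kang and M\"uller~\cite{KM14} showed that four pseudocircles, intersecting or
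not, can always be circularized. Felsner and Scheucher~\cite{FS-circ} settled
the case $n=5$ and proved that exactly three digon-free arrangements with
$n=6$ are non-circularizable. One of the three, called $\Nsix$, is the only
digon-free arrangement of six pseudocircles with as few as eight triangles.
For general $n$ they proved the Great-Circle Theorem and two related criteria.
These apply when the triples of pseudocircles that bound triangles are all
Krupp or all NonKrupp.

They also proposed a criterion that depends only on the number of triangles.
Gr\"unbaum~\cite[Conjecture~3.7]{Gr72} had conjectured that digon-free
arrangements satisfy $p_3\ge2n-4$. This fails for
pseudocircles~\cite{FS-tri}, but the first counterexamples all
contained~$\Nsix$. The \emph{Weak Gr\"unbaum Conjecture} asserts that
$p_3\ge 2n-4$ holds for digon-free arrangements of circles;
see~\cite{FS-tri}, \cite[Section~6.1]{FS-circ}, and~\cite{FRS}. It was verified
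by computer for $n\le9$~\cite{FS-tri}.

The best lower bound so far is due to Snoeyink and Hershberger~\cite{SH91}.
Their sweeping lemma gives $2p_2+3p_3\ge4n$, and so $p_3\ge 4n/3$ in the
digon-free case. It applies to pseudocircles as well, and for these Felsner,
Roch, and Scheucher~\cite{FRS} showed that $\lceil 4n/3\rceil$ is attained for
every $n\ge6$. As far as we know, no better bound was available for circles.
For the maximum number of digons, circles and pseudocircles behave alike:
it is $2n-2$ in both classes for $n\ge4$, as shown by Ackerman, Dam\'asdi,
Keszegh, Pinchasi, and Raffay~\cite{ADKPR}.

\section{Overview}
\label{sec:overview}

Section~\ref{sec:prelim} collects tools for deforming an arrangement of
circles without changing its combinatorics. In Section~\ref{sec:lower} we use
them to prove our main theorem.

\begin{restatable}[Small-Cell Theorem]{theorem}{SmallCell}
\label{thm:main}
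Every circularizable arrangement of $n\ge2$ pseudocircles satisfies
\[
p_2+2p_3\ \ge\ 3n-2 .
\]
More generally, color the pseudocircles using exactly $k\ge2$ colors, and let
$c(T)$ be the number of colors on the boundary of a cell~$T$. Then
\[
\sum_{T\text{ small}}\bigl(c(T)-1\bigr)\ \ge\ 3k-2 .
\]
\end{restatable}

The first inequality is the case $k=n$ of the second. It shows that what
Felsner and Scheucher found for $\Nsix$ holds for all large~$n$.

\begin{restatable}{corollary}{Minimal}
\label{cor:minimal}
A digon-free arrangement of $n$ pseudocircles with fewer than $3n/2-1$
triangles is not circularizable. In particular, for $n=9$ and for every
$n\ge11$, no digon-free arrangement of $n$ pseudocircles with the minimum
number of triangles is circularizable.
\end{restatable}

Section~\ref{sec:upper} contains the constructions. The first one shows that
the Small-Cell Theorem is best possible over a whole range of digon numbers.

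\begin{restatable}{theorem}{Exact}
\label{thm:exact}
For $4\le d\le n$, the minimum number of triangles in an arrangement of $n$
circles with exactly $d$ digons is $\lceil (3n-d)/2\rceil-1$.
\end{restatable}

The second one shows that the threshold in Corollary~\ref{cor:minimal} is
correct up to an additive constant.

\begin{restatable}{theorem}{DigonFree}
\label{thm:digonfree}
For $n\ge5$, the minimum number $t(n)$ of triangles in a digon-free
arrangement of $n$ circles satisfies
\[
\lceil 3n/2\rceil-1\ \le\ t(n)\ \le\ \lfloor 3n/2\rfloor+1 .
\]
In particular, the Weak Gr\"unbaum Conjecture is false for every $n\ge11$.
\end{restatable}

The two bounds differ by $1$ for odd $n$ and by $2$ for even~$n$. We have not
been able to close this gap, and we return to it in
Section~\ref{sec:discussion}.

Several ideas come from earlier work. Felsner and Scheucher~\cite{FS-circ}
prove non-circularizability by deforming a supposed realization and examining
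the first degeneracy. Keeping all triangles alive and counting the remaining
degrees of freedom is the idea of Belov's proof that $n$ lines in general
position form at least $n-2$ triangles, see~\cite{Gr98}. That proof uses
parallel motions, for which the constraints are linear. Our constraints are
not linear, but they are complex algebraic, and this turns out to be enough.
Replacing a pseudocircle by a bundle whose crossings destroy adjacent
triangles is the method of~\cite{FS-tri,FRS}. Our contribution there is a
bundle that can be built from circles again and again.

\section{Preliminaries: Small Cells and Deformations}
\label{sec:prelim}

We identify the unit sphere with $\Chat=\mathbb{C}\cup\{\infty\}$ and measure
areas on the sphere. Circles always have positive radius. Let
$\CC=(C_1,\dots,C_n)$ be an arrangement of circles. Each cell is an open
topological disc bounded by a simple closed curve, and consecutive edges of a
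cell lie on different circles. For a small cell $T$, let $I(T)$ be the set of
indices of the circles on its boundary.

\begin{fact}
\label{fact:small}
We have $|I(T)|=2$ for a digon and $|I(T)|=3$ for a triangle. A small cell $T$
has exactly one edge on each $C_i$ with $i\in I(T)$, and it is a cell of the
subarrangement formed by these circles. No edge is shared by a digon and a
triangle.
\end{fact}

For the last statement, note that an edge of a digon ends twice on the same
circle, whereas an edge of a triangle ends on two different circles.

The next lemma is essentially contained in~\cite{FS-tri}. We include the short
proof.

\begin{lemma}
\label{lem:contain}
Every small cell of a subarrangement of $\CC$ contains a small cell of~$\CC$.
In particular, $\CC$ has at least four small cells.
\end{lemma}

\begin{proof}
It suffices to add one circle $C$ at a time. If $C$ meets the small cell $T$,
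then it does so in disjoint arcs whose ends lie on edges of~$T$. The arcs cut
$T$ into cells whose adjacency graph is a tree. Consider two leaves of this
tree. They share no vertex of $T$, so one of them has at most one vertex
of~$T$. Its only other vertices are the two ends of one arc, and hence it is
small. The second statement follows because two circles form four digons.
\end{proof}

\subsection{Deformations}

A \emph{motion} of $\CC$ is a continuous family
$\CC(t)=(C_1(t),\dots,C_n(t))$ of $n$-tuples of circles, $0\le t\le1$, with
$\CC(0)=\CC$. We call $\CC(t)$ \emph{degenerate} if it is not a simple
intersecting arrangement, that is, if two of the circles fail to cross or
three have a common point. Crossings of circles are transversal, and this
gives the following standard fact.

\begin{fact}
\label{fact:isotopy}
The times at which $\CC(t)$ is degenerate form a closed set. As long as no
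such time has occurred, there is an isotopy $H_t$ of the sphere with $H_0=\id$
and $H_t(C_i)=C_i(t)$ for all~$i$.
\end{fact}

For a cell or an edge $F$ of $\CC$ we then write $F(t)=H_t(F)$. We will have
no control over the kind of degeneracies in our motions. For instance,
several circles might merge. The following lemma covers all possibilities.

\begin{lemma}[Collapse Lemma]
\label{lem:collapse}
Let $\tau$ be the first time at which a motion is degenerate. Then the minimum
area of a small cell of $\CC(t)$ tends to $0$ as $t\nearrow\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contain} it is enough to find a small cell of a
subarrangement whose area tends to~$0$. If $C_i(\tau)$ and $C_j(\tau)$ do not
cross, then they bound disjoint open discs. For $t<\tau$ the corresponding
discs of $C_i(t)$ and $C_j(t)$ intersect in a digon of these two circles, and
its area tends to~$0$.

Otherwise all pairs cross at time $\tau$, and three circles pass through a
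point $x$ with three different tangents. Let $B$ be a sufficiently small disc
around~$x$. For $t<\tau$ close to $\tau$, each of the three circles meets $B$
in a single arc, any two of these arcs cross exactly once, and the three
crossings are distinct. So the three circles form a triangle inside~$B$.
Since $B$ can be arbitrarily small, the lemma follows.
\end{proof}

\subsection{Pins}

Let $T$ be a small cell of $\CC$, and let $T^+$ be the union of $T$ and its
edges. Thus $T^+$ is the closure of $T$ without the vertices. Given a motion
and $i\in I(T)$, let $D_{T,i}(t)$ be the open disc bounded by $C_i(t)$ that
depends continuously on $t$ and contains $T$ for $t=0$. Let $K_T(t)$ be the set
of points that lie in all the closed discs $\overline{D_{T,i}(t)}$, $i\in I(T)$,
and on the boundary of at most one of them. Note that $K_T(t)$ is also defined
at degenerate times.

\begin{lemma}[Pin Lemma]
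\label{lem:pin}
Consider a motion of $\CC$. Suppose that for every small cell $T$ there is a
path $z_T(t)$ with $z_T(0)\in T^+$ and $z_T(t)\in K_T(t)$ for all~$t$. Then
$\CC(t)$ is never degenerate, and $z_T(t)\in T(t)^+$ for all $T$ and~$t$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:small}, the connected set $T^+$ is open and closed in
$K_T(0)$, so it is a component of $K_T(0)$. Before the first degenerate time,
$H_t$ maps $K_T(0)$ onto $K_T(t)$. Hence $H_t^{-1}(z_T(t))$ is a path in
$K_T(0)$, and it stays in~$T^+$. This shows that $z_T(t)$ lies in the component
$T(t)^+$ of $K_T(t)$.

Suppose that there is a first degenerate time $\tau$, and fix a small
cell~$T$. There is a $j\in I(T)$ such that $z_T(\tau)\in D_{T,i}(\tau)$ for all
$i\in I(T)\setminus\{j\}$. Choose an open round disc $B$ around $z_T(\tau)$
whose closure lies in these discs. For $t<\tau$ close to $\tau$, the set
$B\cap\overline{D_{T,j}(t)}$ contains $z_T(t)$ and is contained in $K_T(t)$.
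As an intersection of two round discs it is connected, so it is contained in
$T(t)^+$. Its area tends to the area of $B\cap\overline{D_{T,j}(\tau)}$, which
is positive. Thus the areas of all small cells stay bounded away from~$0$,
contrary to the Collapse Lemma.
\end{proof}

\subsection{Algebraic Curves}

We need two textbook facts, see for example~\cite{Mumford} and~\cite{Forster}.

\begin{fact}
\label{fact:dim}
If the common zero set of $m$ polynomials on an irreducible complex affine
variety of dimension $N$ has an isolated point, then $m\ge N$.
\end{fact}

\begin{fact}
\label{fact:curve}
Let $x$ be a non-isolated point of a complex affine algebraic set~$V$. Then
there are a compact connected Riemann surface $X$, a finite set $P\subset X$, a
point $y_0\in X\setminus P$, and a non-constant holomorphic map
$g\colon X\setminus P\to V$ with $g(y_0)=x$ whose coordinates are meromorphic
on~$X$.
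\end{fact}

Here $X$ is the normalization of the projective closure of an irreducible
curve in $V$ through~$x$. We also recall that $X\setminus P$ is
path-connected, and that a non-constant holomorphic map $X\to\Chat$ is a
surjective branched covering with finitely many critical values.

\section{The Small-Cell Theorem and its Applications}
\label{sec:lower}

Fix an arrangement $\CC=(C_1,\dots,C_n)$ of circles. For every small cell $T$
choose a point $z_T\in T^+$, the \emph{pin} of $T$, such that different cells
have different pins.

The group $G=\mathrm{SL}_2(\mathbb{C})$ is an irreducible affine variety of
dimension~$3$, and it acts on $\Chat$ by M\"obius transformations. We let
$g=(g_1,\dots,g_n)\in G^n$ move the circle $C_i$ to $g_i(C_i)$. A path in $G^n$
that starts at $\one=(\id,\dots,\id)$ thus defines a motion of~$\CC$. Think of
each circle as drawn on its own copy of the sphere. At each pin we join the
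copies of the two or three circles that surround it. Formally, let
\[
V=\bigl\{\,g\in G^n:\ g_1=\id,\ \ g_i(z_T)=g_j(z_T)
\text{ for all small cells $T$ and all } i,j\in I(T)\,\bigr\}.
\]
If $\hat z\in\mathbb{C}^2$ is a vector of homogeneous coordinates of $z$, then
$g_i(z)=g_j(z)$ is equivalent to the single polynomial equation
$\det(g_i\hat z,g_j\hat z)=0$. So $V$ is an algebraic set, to which a digon
contributes one equation and a triangle contributes two.

\subsection{Rigidity}

\begin{lemma}[First Rigidity Lemma]
\label{lem:rigid1}
The point $\one$ is isolated in $V$.
\end{lemma}

\begin{proof}
Suppose not, and take $g\colon X\setminus P\to V$ with $g(y_0)=\one$ from
Fact~\ref{fact:curve}. Let $y\in X\setminus P$, and consider the motion given
by a path $y(t)$ from $y_0$ to $y$ in $X\setminus P$. For a small cell $T$, the
point $z_T(t)=g_i(y(t))(z_T)$ does not depend on the choice of $i\in I(T)$. For
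each such $i$, it therefore lies in $D_{T,i}(t)$ or on $C_i(t)$ according to
whether $z_T$ lies in $D_{T,i}(0)$ or on~$C_i$. Hence $z_T(t)\in K_T(t)$. By the
Pin Lemma, $z_T(1)\in T(1)^+$. In particular, $z_T(1)$ is not on any circle
$C_j(1)$ with $j\notin I(T)$.

Consequently, for $i\in I(T)$ and $j\notin I(T)$, the map
\[
\varphi(y)=g_j(y)^{-1}\bigl(g_i(y)(z_T)\bigr)
\]
takes no value in the infinite set $C_j$ on $X\setminus P$. It extends to a
holomorphic map $X\to\Chat$. If it were non-constant, it would omit only
finitely many values on $X\setminus P$. So $\varphi$ is constant, with value
$\varphi(y_0)=z_T$.

We conclude that all $n$ transformations $g_1(y),\dots,g_n(y)$ agree at every
pin. Since $g_1(y)=\id$, each of them fixes every pin. There are at least four
pins by Lemma~\ref{lem:contain}, so $g_j(y)=\pm\id$ for all $j$ and~$y$. Thus
$g$ is constant, a contradiction.
\end{proof}

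This lemma already yields $p_2+2p_3\ge3n-3$. To get the sharp constant we show
that one equation can be dropped.

\begin{lemma}[Second Rigidity Lemma]
\label{lem:rigid2}
Let $T_0,T_1,T_2$ be distinct small cells with edges $e_0,e_1,e_2$ on $C_1$,
where $e_0\notin\{e_1,e_2\}$. Choose the pins such that $z_{T_0}\in T_0$,
$z_{T_1}\in e_1$, and $z_{T_2}\in e_2$. Define $V'$ like $V$, but with
$I(T_0)\setminus\{1\}$ in place of $I(T_0)$. Then $\one$ is isolated in~$V'$.
\end{lemma}

\begin{proof}
Suppose not, and take $g\colon X\setminus P\to V'$ with $g(y_0)=\one$ from
Fact~\ref{fact:curve}. Let $\psi\colon X\to\Chat$ be the holomorphic map with
$\psi(y)=g_j(y)(z_{T_0})$ for $j\in I(T_0)\setminus\{1\}$. If $\psi$ were
constant, then $g$ would map into $V$, contrary to Lemma~\ref{lem:rigid1}. So
$\psi$ is a branched covering. Let $E$ be the finite set consisting of its
critical values and the points of $\psi(P)$.

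The pins $z_{T_1}$ and $z_{T_2}$ cut $C_1$ into two open arcs $A$ and $A'$,
where $e_0\subseteq A$. We are going to drag the pin of $T_0$ to the wrong arc.
Choose a path $\gamma$ with $\gamma(0)=z_{T_0}$ and $\gamma(1)\in A'$ that stays
in the open disc $D_{T_0,1}(0)$ for $t<1$ and avoids $E$ for $t>0$. It lifts to
a path $y(t)$ in $X$ with $y(0)=y_0$ and $\psi(y(t))=\gamma(t)$. The lift
avoids $P$, so $g(y(t))$ defines a motion of $\CC$, in which $C_1$ is fixed.

For $T\neq T_0$, define $z_T(t)\in K_T(t)$ as in the previous proof, and put
$z_{T_0}(t)=\gamma(t)$. This point lies in the open disc $D_{T_0,j}(t)$ for each
$j\in I(T_0)\setminus\{1\}$, since it equals $g_j(y(t))(z_{T_0})$. By the choice
of $\gamma$ it lies in the closure of $D_{T_0,1}(t)=D_{T_0,1}(0)$. Hence
$z_{T_0}(t)\in K_{T_0}(t)$, and the Pin Lemma applies.

The pins $z_{T_1}$ and $z_{T_2}$ do not move, because $g_1=\id$. By the Pin
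Lemma they lie on $e_1(t)$ and $e_2(t)$, respectively, for all~$t$. The edge
$e_0(t)$ therefore never contains either of them, and so it stays in~$A$. On the
other hand, the Pin Lemma gives $\gamma(1)\in T_0(1)^+\cap C_1=e_0(1)$. This
contradicts $\gamma(1)\in A'$.
\end{proof}

\subsection{Counting Equations}

\SmallCell*

\begin{proof}
Let $\CC$ be a colored arrangement of circles, and let
$S=\sum_T(c(T)-1)$, where the sum is over the small cells. Consider the
$g\in G^n$ such that $g_1=\id$, and $g_i=g_j$ whenever $C_i$ and $C_j$ have the
same color. They form a variety $W\cong G^{k-1}$ of dimension $3k-3$. On $W$,
the conditions at the pin of $T$ amount to $c(T)-1$ equations. So $V\cap W$ is
cut out of $W$ by $S$ equations, and Lemma~\ref{lem:rigid1} and
Fact~\ref{fact:dim} give
\begin{equation}
\label{eq:weak}
S\ge3k-3 .
\end{equation}
Now suppose that there are cells $T_0,T_1,T_2$ as in Lemma~\ref{lem:rigid2},
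and that $C_1$ is the only circle of its color on the boundary of~$T_0$. Then
$V'\cap W$ is cut out by $S-1$ equations, and we obtain
\begin{equation}
\label{eq:strong}
S\ge3k-2 .
\end{equation}
It remains to find such cells. Note that any circle can be named~$C_1$.

We first recover the fact from~\cite{SH91} that every circle is incident to at
least four small cells. Name the circle $C_1$, color it red, and color all
other circles blue. Then $S$ is the number of small cells incident to $C_1$,
and $S\ge3$ by~\eqref{eq:weak}. Take three of these cells. An edge belongs to
only two cells, so one of the three does not share its edge on $C_1$ with
either of the other two. With this cell as $T_0$, we get $S\ge4$
from~\eqref{eq:strong}.

Finally, consider an arbitrary coloring with $k\ge2$ colors.
By~\eqref{eq:weak} there is a small cell $T_0$ with $c(T_0)\ge2$. It has at most
three edges, so some color occurs exactly once on its boundary. Name the
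corresponding circle~$C_1$. At least three other small cells are incident to
$C_1$, and at most one of them shares its edge on $C_1$ with~$T_0$. This leaves
two cells to serve as $T_1$ and $T_2$, and~\eqref{eq:strong} follows.
\end{proof}

\Minimal*

\begin{proof}
The first statement is the Small-Cell Theorem with $p_2=0$. For $n\ge6$, the
minimum number of triangles in a digon-free arrangement of $n$ pseudocircles
is $\lceil4n/3\rceil$~\cite{SH91,FRS}. For $n\ge11$ we have
$\lceil4n/3\rceil\le(4n+2)/3<3n/2-1$, and for $n=9$ we have $12<25/2$.
\end{proof}

\section{Arrangements of Circles with Few Triangles}
\label{sec:upper}

In this section we prove Theorems~\ref{thm:exact} and~\ref{thm:digonfree}. We
say that an arrangement of circles has \emph{type} $(n,d,p)$ if it has $n$
circles, exactly $d$ digons, and at most $p$ triangles. A \emph{triangle edge}
is an edge of a triangle. By Fact~\ref{fact:small}, a triangle edge is not
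incident to a digon, and different edges of the same circle are never incident
to the same triangle.

\subsection{Bundles}

Let $C$ be a circle of an arrangement $\CC$ on the unit sphere. After a
M\"obius transformation, $C$ is the equator $z=0$. For an affine function
$f(x,y)$ and a small $\varepsilon>0$, let $C_{\varepsilon f}$ be the circle in
which the plane $z=\varepsilon f(x,y)$ meets the sphere. For $f=0$ this is $C$
itself.

Let $f_1,\dots,f_k$ be affine functions such that, for $i\ne j$, the set
$\{f_i=f_j\}$ is a line that meets $C$ in two points. We call these points
\emph{swaps}, and we require that the $k(k-1)$ swaps are distinct and that none
of them is a vertex of~$\CC$. A swap is \emph{upper} if it exchanges the two
largest of the values $f_1,\dots,f_k$, and \emph{lower} if it exchanges the two
smallest. For $k=2$ every swap is both. The \emph{diagram} of $f_1,\dots,f_k$ is
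drawn on the cylinder $C\times\mathbb{R}$. It consists of the graphs of the
$f_i$ and of the vertical lines through the vertices of $\CC$ on~$C$.

\begin{lemma}[Bundle Lemma]
\label{lem:bundle}
For sufficiently small $\varepsilon>0$, replacing $C$ by
$C_{\varepsilon f_1},\dots,C_{\varepsilon f_k}$ yields a simple intersecting
arrangement. Its cells are the following.
\begin{enumerate}
\item There is one cell for each cell $F$ of $\CC$. If $F$ lies above $C$, this
cell has one more vertex than $F$ for each upper swap on the edges of~$F$. If
$F$ lies below $C$, the same holds with lower swaps.
\item There is one cell for each bounded region of the diagram, with the same
number of vertices as that region.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ exceed the maximum of all $|f_i|$ on the unit disc. The new circles lie
in the belt $|z|\le M\varepsilon$. Identify the belt with $C\times[-M,M]$ via
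\[
(x,y,z)\mapsto\Bigl(\tfrac{(x,y)}{\sqrt{x^2+y^2}},\ \tfrac{z}{\varepsilon}\Bigr).
\]
As $\varepsilon\to0$, the image of $C_{\varepsilon f_i}$ converges to the graph
of $f_i$, together with its tangents. The other circles of $\CC$ cross $C$
transversally, so their images converge in the same sense to the vertical
segments of the diagram. The diagram has only transversal crossings and no
triple points. Hence, for small $\varepsilon$, the picture inside the belt is
isomorphic to the diagram, and the picture outside the belt is isomorphic to
that of $\CC$ in the two open hemispheres. The description of the cells
follows.
\end{proof}

Two circles already give two useful operations. For pseudocircles, examples
with $n$ digons and $n-1$ triangles were obtained in~\cite{FS-tri} by an
operation similar to the first one.

\begin{lemma}[Doubling Lemma]
\label{lem:double}
Let $\CC$ be an arrangement of type $(n,d,p)$.
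\begin{enumerate}
\item[(a)] If $\CC$ has a triangle, then there is an arrangement of type
$(n+1,d+1,p+1)$ that has a triangle.
\item[(b)] If some circle of $\CC$ has two triangle edges, then there is an
arrangement of type $(n+1,d,p+2)$ that has a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Bundle Lemma with $k=2$ and $f_2=0$. The two swaps can be prescribed
by the choice of~$f_1$. Over an edge without swaps, the diagram has just one
bounded region, a quadrangle.

For (a), put both swaps on one triangle edge. Over this edge the diagram has a
digon between two triangles. At least one old triangle gains vertices, and no
old digon does.

For (b), put one swap on each of the two triangle edges. The diagram has four
triangles and no digon. At least two old triangles gain a vertex, and no old
digon does.
\end{proof}

\subsection{Two More Circles for Three More Triangles}

A bundle of three circles is more economical, but its six swaps cannot be
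placed freely, because the three lines $\{f_i=f_j\}$ belong to a pencil. This
restriction does no harm if two of the triangle edges that we use are
consecutive, or become consecutive in a limit.

\begin{definition*}
A type is \emph{extendable} if there is a sequence of arrangements of this
type, all containing the equator $C$, with the following property. Each
arrangement has three distinct triangle edges $e_1,e_2,e_3$ on $C$, these
converge to arcs $a_1,a_2,a_3$ of positive length, and $a_1$ and $a_2$ have a
common endpoint.
\end{definition*}

For digon-free arrangements, constant sequences suffice. Limits are needed
only for Theorem~\ref{thm:exact}.

\begin{lemma}[Tripling Lemma]
\label{lem:triple}
If $(n,d,p)$ is extendable, then so is $(n+2,d,p+3)$. If, throughout the
sequence, each of $e_1,e_2,e_3$ has triangles on both sides, then even
$(n+2,d,p)$ is extendable.
\end{lemma}

\begin{figure}[htb]
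\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.7]
\foreach \s in {1,4,9}{
  \fill[gray!35] (\s,2)--(\s+0.7,2)--(\s+1,1.5)--(\s+0.7,1)--(\s,1)--cycle;
  \fill[gray!35] (\s+3,1)--(\s+2.3,1)--(\s+2,0.5)--(\s+2.3,0)--(\s+3,0)--cycle;
}
\foreach \s in {1,4,7,9,12}{\draw[gray] (\s,-0.5)--(\s,2.5);}
\draw[thick,red] (0,2)--(1.7,2)--(2.3,1)--(2.7,1)--(3.3,0)--(5.7,0)--(6.3,1)
  --(9.7,1)--(10.3,2)--(13,2);
\draw[thick,blue] (0,1)--(1.7,1)--(2.3,2)--(4.7,2)--(5.3,1)--(5.7,1)--(6.3,0)
  --(10.7,0)--(11.3,1)--(13,1);
\draw[very thick] (0,0)--(2.7,0)--(3.3,1)--(4.7,1)--(5.3,2)--(9.7,2)--(10.3,1)
  --(10.7,1)--(11.3,0)--(13,0);
\node[left] at (0,2) {$f_1$};
\node[left] at (0,1) {$f_2$};
\node[left] at (0,0) {$f_3$};
\foreach \s/\m in {2/1,3/2,5/3,6/4,10/5,11/6}{\node at (\s,-0.9) {$q_{\m}$};}
\node at (4,-0.9) {$v$};
\node at (2.5,2.7) {$e_1$};
\node at (5.5,2.7) {$e_2$};
\node at (8,2.7) {$\cdots$};
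\node at (10.5,2.7) {$e_3$};
\end{tikzpicture}
\caption{A schematic drawing of the diagram in the Tripling Lemma, for
consecutive edges $e_1$ and~$e_2$. The six new triangles are gray. The curve of
$f_3$ again has two consecutive triangle edges at~$v$.}
\label{fig:triple}
\end{figure}

\begin{proof}
Let $v$ be the common endpoint of $a_1$ and $a_2$, and orient $C$ so that $a_1$
ends at~$v$. Choose interior points $q_1\in a_1$, $q_4\in a_2$, and $w\in a_3$.
The chords $q_1q_4$ and $vw$ cross at a point $o$ of the open unit disc. If we
rotate the chord $vw$ about $o$, then both of its ends move in the same
direction along~$C$. A slight rotation backwards gives a chord $q_2q_5$, and a
slight rotation forwards gives a chord $q_3q_6$, such that
\[
q_1,\ q_2,\ v,\ q_3,\ q_4,\ q_5,\ w,\ q_6
\]
appear in this cyclic order, and $q_{2i-1},q_{2i}$ are interior points of $a_i$
for $i=1,2,3$. After discarding finitely many arrangements of the sequence, we
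have $q_{2i-1},q_{2i}\in e_i$ in all of them.

Let $f_1$ and $f_2$ be the affine functions that vanish on $q_2q_5$ and
$q_3q_6$, respectively, and satisfy $f_1(q_1)=f_2(q_1)=1$. Let $f_3=0$. The
function $f_1-f_2$ is not identically zero and vanishes at $o$ and at $q_1$, so
its zero set is the line through $q_1$ and~$q_4$. Thus the swaps are
$q_1,\dots,q_6$. Listing the indices by decreasing value of $f_i$, we see along
$C$ the orders
\[
123\xrightarrow{q_1}213\xrightarrow{q_2}231\xrightarrow{q_3}321
\xrightarrow{q_4}312\xrightarrow{q_5}132\xrightarrow{q_6}123 ,
\]
as shown in Figure~\ref{fig:triple}. So each of $e_1,e_2,e_3$ carries an upper
swap followed by a lower swap.

Apply the Bundle Lemma to every arrangement of the sequence. Over each $e_i$
the bounded regions of the diagram are two triangles and two quadrangles. Over
every other edge they are two quadrangles. The old cells on both sides of each
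$e_i$ gain a vertex, and none of them is a digon. Hence the number of digons is
unchanged, six triangles are created, and at least three are destroyed. Under
the additional hypothesis, six are destroyed.

The new arrangements still contain $C=C_{\varepsilon f_3}$. The following arcs
of $C$ are edges of new triangles: the arc from $q_2$ to the end of $e_1$, the
arc from the start of $e_2$ to $q_3$, and the arc from the start of $e_3$
to~$q_5$. They converge to arcs of positive length, and the first two limit
arcs share the endpoint~$v$. So the new type is extendable.
\end{proof}

\subsection{The Two Families}

\DigonFree*

\begin{proof}
The lower bound is the Small-Cell Theorem with $p_2=0$. For the upper bound,
start with the Krupp cut out by the three coordinate planes. All eight cells
are triangles. So the constant sequence, with three consecutive edges of the
equator, satisfies the additional hypothesis of the Tripling Lemma, and
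$(5,0,8)$ is extendable. By induction, $(5+2m,\,0,\,8+3m)$ is extendable for
every $m\ge0$. Lemma~\ref{lem:double}(b) then gives an arrangement of type
$(6+2m,\,0,\,10+3m)$. In both cases the last entry equals
$\lfloor3n/2\rfloor+1$.

Finally, $\lfloor3n/2\rfloor+1<2n-4$ for all $n\ge11$.
\end{proof}

\Exact*

\begin{proof}
The lower bound is the Small-Cell Theorem. For the construction, start with a
NonKrupp that contains the equator~$C$. It has type $(3,3,2)$. Let $e$ and $e'$
be the edges on $C$ of its two triangles $T$ and $T'$, and fix a point
$v\in e$.

Add a circle as in the proof of Lemma~\ref{lem:double}(a), with both swaps
on~$e$. Choose the sign of $f_1$ so that, along $e'$, the new circle runs on the
side of $C$ opposite to~$T'$. The result has type $(4,4,3)$. The two outer
pieces of $e$ are triangle edges, and so is~$e'$. Letting both swaps tend to
$v$, we see that $(4,4,3)$ is extendable.

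By the Tripling Lemma, $(4+2m,\,4,\,3+3m)$ is extendable for every $m\ge0$, and
Lemma~\ref{lem:double}(b) gives an arrangement of type $(5+2m,\,4,\,5+3m)$.
So for every $n'\ge4$ there is an arrangement of type
$(n',\,4,\,\lceil3n'/2\rceil-3)$ that has a triangle. Take $n'=n-d+4$ and apply
Lemma~\ref{lem:double}(a) exactly $d-4$ times. The result has $n$ circles,
exactly $d$ digons, and at most
\[
\Bigl\lceil\frac{3(n-d+4)}{2}\Bigr\rceil-3+(d-4)
=\Bigl\lceil\frac{3n-d}{2}\Bigr\rceil-1
\]
triangles.
\end{proof}

\section{Further Results and Discussion}
\label{sec:discussion}

The Small-Cell Theorem bears on two further questions.
\begin{itemize}
\item It is conjectured in~\cite{FS-tri} that every arrangement of $n\ge3$
pseudocircles, with digons allowed, has at least $n-1$ triangles. Our
inequality confirms this for arrangements of circles with at most $n+1$ digons.
\item For $k=2$, the theorem says that an arrangement of red and blue circles
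in which both colors occur has at least four bichromatic small cells. The
existence of a bichromatic triangle is known for lines and conjectured for
pseudolines, see~\cite{AKL}.
\end{itemize}

Our smallest counterexample to the Weak Gr\"unbaum Conjecture has $11$ circles
and at most $17$ triangles. Since the conjecture holds for
$n\le9$~\cite{FS-tri}, a single case is left.

\begin{problem}
Is there a digon-free arrangement of $10$ circles with at most $15$ triangles?
\end{problem}

The inequality $p_2+2p_3\ge3n-2$ is necessary for circularizability, but it is
not sufficient. The non-circularizable arrangement $\Nsix$ satisfies it with
equality. Since $\Nsix$ is the only digon-free arrangement with $n=6$ and
$p_3=8$~\cite{FS-circ}, the lower bound of Theorem~\ref{thm:digonfree} is not
attained for $n=6$. We expect the upper bound to be the truth for all $n\ge5$.
This would follow from the next statement.

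\begin{conjecture}
Every arrangement of $n\ge2$ circles has more than $3n/2$ small cells.
\end{conjecture}

The Small-Cell Theorem gives $2(p_2+p_3)\ge3n-2+p_2$. So the conjecture holds
for arrangements with at least three digons, and only the cases $p_2\le2$
remain open.

\end{document}
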